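\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Radius of regularity and left resolvents]{Radius of Regularity and Left Resolvents: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badea and Mbekhta computed the maximal radius of regularity of a Hilbert space operator from the spectral radii of its generalized inverses, answering a question of Zem\'anek. We derive their formula from an explicit equivalent norm and one orthogonal projection, with no existence theorem for resolvents. We also give self-contained proofs of their two companion theorems, on the existence of generalized resolvents and on left resolvents as compressions. Separability is not needed.
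\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a complex Hilbert space, $L(H)$ is the algebra of bounded operators on $H$, and $T\in L(H)$. We write $\sigma(T)$, $\rho(T)$ and $r(T)$ for the spectrum, the resolvent set and the spectral radius, and $\D$ for the open unit disc. The set of $\lambda$ for which $\lambda-T$ is left invertible, or equivalently bounded below, is $\rho_\ell(T)$; its complement is $\sigma_\ell(T)$. The set of $\lambda$ for which $\lambda-T$ is onto is $\rho_r(T)$.

A \emph{generalized inverse} of an operator $A$ is an operator $G$ with $AGA=A$ and $GAG=G$. A point belongs to $\reg(T)$ if, in a neighborhood of it, $\lambda-T$ has a generalized inverse $G(\lambda)$ depending analytically on $\lambda$. Put $\sigma_g(T)=\C\setminus\reg(T)$. Such an analytic family on an open set $\Omega$ is a \emph{generalized resolvent} if
\begin{equation}\label{res}
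G(\lambda)-G(\mu)=(\mu-\lambda)G(\lambda)G(\mu)
\end{equation}
whenever $\lambda$ and $\mu$ lie in one component of $\Omega$. It is a \emph{left} or \emph{right resolvent} if its values are left or right inverses.

Badea and Mbekhta \cite[Theorem 2.3]{BM2} proved that
\[
\dist(0,\sigma_g(T))=\sup\{1/r(S): TST=T\}\qquad\text{if } 0\in\reg(T).
\]
For left invertible $T$ this is the Hilbert space case of a conjecture of Zem\'anek \cite{Ze}; the Fredholm case had been treated in \cite{BM1}. They deduce the formula from the existence of generalized resolvents on open sets with closure in $\reg(T)$. That theorem rests on Apostol's triangular decomposition and on an existence theorem for one-sided resolvents due to Apostol, Fialkow, Herrero and Voiculescu \cite[Proposition 9.17]{AFHV}. The deduction also uses the asymptotics of the reduced minimum modulus \cite{Mb1}. Recent work still relies on the theorem of \cite{AFHV}: see Golovanov \cite{Go1}, who shows that the supremum need not be attained, and Pituk \cite{Pi}.

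Our main purpose is to prove the formula without any of these results (Theorem~\ref{radius}). The idea is that if $\overline\D\subset\rho_\ell(T)$, then for large $n$ the operator $T$ expands the Hilbert norm
\[
|x|^2=\|x\|^2+\|Tx\|^2+\dots+\|T^{n-1}x\|^2 ,
\]
so its Moore--Penrose inverse for this norm is a contraction. The complete proof occupies \S\S2.1--2.2 and uses only elementary spectral theory.

We then reprove the other two principal theorems of \cite{BM2}. Generalized resolvents are constructed in \S2.3, where the result needed from \cite{AFHV} is proved rather than quoted. Section~3 contains the description of left resolvents as compressions. In all three proofs we work with a single operator instead of an operator function. Indeed, if $ST=I$, then $S(\lambda-T)=\lambda S-I$, so
\begin{equation}\label{phi}
\Phi_S(\lambda)=(\lambda S-I)^{-1}S
\end{equation}
is a left inverse of $\lambda-T$ wherever it is defined. It is analytic, and it satisfies \eqref{res} because $(\mu S-I)-(\lambda S-I)=(\mu-\lambda)S$. If $TS=I$, the same formula gives a right resolvent.

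Several ingredients are known, although we prove them all. The triangular form in Lemma~\ref{tri} is usually obtained from the hyper-range; see \cite{BM3} and \cite[Lemmas 3.2, 3.3]{Go2}. We use an intersection of ranges, as \cite[Lemma 3.1]{Go1} does in codimension one, and a $2\times2$ version of the block inverse of \cite{BM2}. Lemma~\ref{obs} is a form of the Hautus test of control theory (cf.\ \cite{Ta}, and \cite{DR} for commuting operators), proved by Berberian's device \cite{Be}. Inequality \eqref{power} below is due to Makai and Zem\'anek \cite{MZ}. Renorming by sums of powers goes back to Rota \cite{Ro}, and a formula for the radius of regularity in terms of similarities was given, after \cite{BM2}, by Mbekhta \cite[Th\'eor\`eme 2.1]{Mb2}. The point here is that the norm can be written down first and the inverse read off from it.

\section{Radius of regularity and generalized resolvents}

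\subsection{Two lemmas}

The first lemma reduces generalized inverses to one-sided inverses. Zero summands are allowed and can be ignored.

\begin{lem}\label{tri}
The space $M=\bigcap_{\lambda\in\reg(T)}\ran(\lambda-T)$ is closed and $T$-invariant. Write
\[
T=\begin{pmatrix}T_1&T_{12}\\0&T_2\end{pmatrix}\quad\text{on } M\oplus M^\perp .
\]
\begin{itemize}
\item[(a)] If $\mu\in\reg(T)$ and $(\mu-T)x\in M$, then $x\in M$. Moreover, $\reg(T)\subset\rho_r(T_1)\cap\rho_\ell(T_2)$.
\item[(b)] If $G_1$ is a right resolvent of $T_1$ and $G_2$ is a left resolvent of $T_2$ on an open set $\Omega$, then
\[
G=\begin{pmatrix}G_1&G_1T_{12}G_2\\0&G_2\end{pmatrix}
\]
is a generalized resolvent of $T$ on $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
If $G(\lambda)$ is a generalized inverse of $\lambda-T$, then $\ran(\lambda-T)$ is the set of fixed vectors of $(\lambda-T)G(\lambda)$. So these ranges are closed, and they are clearly $T$-invariant.

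(a) For $\lambda\in\reg(T)\setminus\{\mu\}$, the identity $(\mu-\lambda)x=(\mu-T)x-(\lambda-T)x$ shows that $x\in\ran(\lambda-T)$. Taking $G$ analytic near $\mu$ and letting $\lambda\to\mu$ in $x=(\lambda-T)G(\lambda)x$, we get $x\in\ran(\mu-T)$ too. Thus $x\in M$. Since $M\subset\ran(\mu-T)$, it follows that $\mu-T$ maps $M$ onto $M$, and that it induces on $H/M\cong M^\perp$ an injection with closed range $\ran(\mu-T)/M$.

(b) We have $(\lambda-T)G(\lambda)=I\oplus(\lambda-T_2)G_2(\lambda)$. Multiplying by $\lambda-T$ on the right, or by $G(\lambda)$ on the left, gives the two equations of a generalized inverse. Identity \eqref{res} holds on the diagonal. The corner of $G(\lambda)-G(\mu)$ is
\[
G_1(\lambda)T_{12}\bigl(G_2(\lambda)-G_2(\mu)\bigr)+\bigl(G_1(\lambda)-G_1(\mu)\bigr)T_{12}G_2(\mu),
\]
which is therefore $\mu-\lambda$ times the corner of $G(\lambda)G(\mu)$.
\end{proof}

The second lemma turns spectral information into a lower bound.

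\begin{lem}\label{obs}
Let $X$ be a closed subspace of a Hilbert space $Y$. Let $A\in L(Y)$ and $B\in L(X)$ satisfy $\sigma(B)\subset\rho_\ell(A)$, and put $C=B-A|_X:X\to Y$. Then there are $m\geq0$ and $\delta>0$ such that
\[
\sum_{k=0}^m\|CB^kx\|^2\geq\delta\|x\|^2\qquad(x\in X).
\]
\end{lem}

\begin{proof}
Otherwise there are unit vectors $x_j\in X$ with $CB^kx_j\to0$ for every $k$. The bounded sequences with this last property, taken modulo null sequences and normed by $\limsup_j\|x_j\|$, then form a nonzero Banach space $Z$. The operator $B$ acts termwise on $Z$. Like every operator on a nonzero Banach space, it has an approximate eigenvalue $\lambda$ there. Then $\lambda-B$ is not bounded below on $X$, so $\lambda\in\sigma(B)$, and $\lambda-A$ is bounded below by some $c>0$. But for every $\xi=(x_j)\in Z$ we have $Cx_j\to0$, whence
\[
\|(\lambda-B)\xi\|=\limsup_j\|(\lambda-A)x_j\|\geq c\|\xi\|.
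\]
This contradicts the choice of $\lambda$.
\end{proof}

\subsection{The formula for the radius}

We begin with the one-sided case.

\begin{prop}\label{disc}
If $\overline\D\subset\rho_\ell(T)$, then $T$ has a left inverse $S$ with $r(S)\leq1$.
\end{prop}

\begin{proof}
We first find $n\geq1$ such that
\begin{equation}\label{power}
\|T^nx\|\geq\|x\|\qquad(x\in H).
\end{equation}
Apply Lemma~\ref{obs} on $X=Y=\ell^2(H)$, with $A=T\oplus T\oplus\cdots$ and $B$ the backward shift. Since $C=B-A$ commutes with the contraction $B$, we get $\|C\xi\|^2\geq c\|\xi\|^2$ for some $c\in(0,1]$. For $\xi=(x,Tx,\dots,T^{n-1}x,0,\dots)$ this reads
\[
\|T^nx\|^2\geq c\sum_{k=0}^{n-1}\|T^kx\|^2\qquad(n\geq1).
\]
In particular $\|T^kx\|^2\geq c\|x\|^2$ for all $k$. Substituting this on the right gives $\|T^nx\|^2\geq nc^2\|x\|^2$, so \eqref{power} holds for $n\geq c^{-2}$.

Fix such an $n$ and put $|x|^2=\sum_{k=0}^{n-1}\|T^kx\|^2$. This is an equivalent Hilbert norm, and
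\[
|Tx|^2-|x|^2=\|T^nx\|^2-\|x\|^2\geq0 .
\]
Let $S$ be the left inverse of $T$ for which $TS$ is the $|\cdot|$-orthogonal projection onto $\ran T$. Then $|Sx|\leq|TSx|\leq|x|$, so $r(S)\leq1$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.3]{BM2}}]\label{radius}
If $0\in\reg(T)$, then
\[
\dist(0,\sigma_g(T))=\sup\{1/r(S): S\in L(H),\ TST=T\}.
\]
\end{thm}

\begin{proof}
Let $0<t<\dist(0,\sigma_g(T))$. By Lemma~\ref{tri}(a), Proposition~\ref{disc} applies to $T_1^*/t$ and to $T_2/t$. This gives $S_1,S_2$ with $T_1S_1=I$, $S_2T_2=I$ and $r(S_i)\leq1/t$. The operator
\[
S=\begin{pmatrix}S_1&-S_1T_{12}S_2\\0&S_2\end{pmatrix}
\]
has $r(S)\leq1/t$ and $TS=I\oplus T_2S_2$, so $TST=T$. Hence the supremum is at least the distance.

Conversely, let $S$ be any operator with $TST=T$. If $x\in M\subset\ran T$, then $TSx=x\in M$, so $Sx\in M$ by Lemma~\ref{tri}(a). Thus $S$ is upper triangular, and its diagonal entries satisfy $r(S_i)\leq r(S)$ and $T_iS_iT_i=T_i$. As $T_1$ is onto and $T_2$ is injective, $T_1S_1=I$ and $S_2T_2=I$. Lemma~\ref{tri}(b), with $G_i=\Phi_{S_i}$, shows that the disc $|\lambda|<1/r(S)$ lies in $\reg(T)$.
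\end{proof}

The answer to Zem\'anek's question does not even need Lemma~\ref{tri}.

\begin{cor}\label{zem}
If $0\in\rho_\ell(T)$, then
\[
\dist(0,\sigma_\ell(T))=\sup\{1/r(S):ST=I\}.
\]
\end{cor}

\begin{proof}
One inequality follows from \eqref{phi}. For the other, apply Proposition~\ref{disc} to $T/t$, where $0<t<\dist(0,\sigma_\ell(T))$.
\end{proof}

\begin{rem}
The left inverse in Proposition~\ref{disc} is $(T^*PT)^{-1}T^*P$, where $P=\sum_{k<n}T^{*k}T^k$. It lies in the unital C$^*$-algebra generated by $T$. By taking a faithful representation, we see that Corollary~\ref{zem} holds in every unital C$^*$-algebra.
\end{rem}

\subsection{Generalized resolvents on subsets of the regular set}

We now pass from discs to general open sets. The next statement is the one that \cite[Lemma 2.1]{BM2} takes from \cite{AFHV}. Besides the Riesz decomposition, the proof uses two classical facts. The group of invertible operators on a complex Hilbert space is path connected. On a compact plane set of area zero, every continuous function is a uniform limit of rational functions with poles off the set (Hartogs--Rosenthal; see \cite[Chapter II]{Ga}).

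Step 2 adapts the stabilization of a linear system by its Gramian (cf.\ \cite{Kl}). It replaces the removal of zeros one at a time that is used under Fredholm hypotheses; see \cite{Go1} and the references there.

\begin{prop}\label{left}
If $\Omega$ is open and $\overline\Omega\subset\rho_\ell(T)$, then $T$ has a left resolvent on $\Omega$.
\end{prop}

\begin{proof}
The components can be treated separately, so let $\Omega$ be connected. It misses $\partial\sigma(T)\subset\sigma_\ell(T)$. If it is unbounded, it therefore lies in $\rho(T)$, and the usual resolvent will do. Otherwise let $K$ be the union of the closed squares of a fine grid that meet $\Omega$. Then $K$ is a compact, path connected subset of $\rho_\ell(T)$, and $\Gamma=\partial K$ is a finite union of edges. After an affine change of variable, $0\in\Gamma$ and $K\subset\D$. By \eqref{phi}, it suffices to find a left inverse $S$ of $T$ such that $\lambda S-I$ is invertible for all $\lambda\in K$.

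\smallskip
\emph{Step 1: a left inverse that works on $\Gamma$.} For $\lambda\in K$ let $E_\lambda=\ran(\lambda-T)^\perp$, and call an isomorphism of $E_0$ onto $E_\lambda$ a frame at $\lambda$. The orthogonal projection onto $E_\lambda$ is $I-D(D^*D)^{-1}D^*$ with $D=\lambda-T$, so it is norm continuous in $\lambda$. If two orthogonal projections are at distance less than $1$, each maps the range of the other isomorphically onto its own. Hence frames can be carried continuously along any path in $K$.

Fix a frame at each vertex of $\Gamma$. Along each edge, carry the frame from one end to the other. It arrives at the prescribed frame up to an invertible right factor in $L(E_0)$, which we correct along the edge by a path of invertible operators starting at $I$. We obtain a norm continuous $v:\Gamma\to L(E_0,H)$ for which
\begin{equation}\label{row}
[\,\lambda-T,\ v(\lambda)\,]:H\oplus E_0\to H\quad\text{is invertible for all }\lambda\in\Gamma.
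\end{equation}

Property \eqref{row} survives uniformly small changes of $v$. A partition of unity approximates $v$ by a finite sum $\sum_j f_j(\lambda)v(\lambda_j)$ with continuous scalar $f_j$, and by the Hartogs--Rosenthal theorem the $f_j$ may be taken rational, with poles off $\Gamma$. Multiplication by their common denominator also preserves \eqref{row}. So we may assume that $v(\lambda)=\sum_k\lambda^kv_k$ is a polynomial.

Put $V=\sum_kT^kv_k$. Then $v(\lambda)-V=\sum_k(\lambda^k-T^k)v_k$ has $\lambda-T$ as a left factor. By a column operation, \eqref{row} holds with the constant $V$ in place of $v$. Thus $\ran V$ is a closed complement of $\ran(\lambda-T)$ for every $\lambda\in\Gamma$. Let $S$ be the left inverse of $T$ with kernel $\ran V$. Since $S$ is onto, $\lambda S-I=S(\lambda-T)$ is bijective for $\lambda\in\Gamma$.

\smallskip
\emph{Step 2: correction inside $K$.} By Step 1, the set
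\[
\Sigma=\{z\in\sigma(S)\setminus\{0\}:1/z\in K\}
\]
is open and closed in $\sigma(S)$. If it is empty we are done. Otherwise let $X$ be its Riesz subspace, and put
\[
B=(S|_X)^{-1},\qquad C=B-T|_X=(I-TS)B:X\to H .
\]
We have $\sigma(B)\subset K\subset\D\cap\rho_\ell(T)$. Hence $P=\sum_{k\geq0}B^{*k}C^*CB^k$ converges in $L(X)$, is invertible by Lemma~\ref{obs}, and satisfies $P=C^*C+B^*PB$. Define
\[
S'=S-P^{-1}C^*(I-TS).
\]
Then $S'T=I$. Since $S'-S$ has range in $X$, the operator $S'$ leaves $X$ invariant and induces on $H/X$ the same operator as $S$, whose spectrum is $\sigma(S)\setminus\Sigma$. On $X$,
\[
S'B=I-P^{-1}C^*C=P^{-1}B^*PB,
\]
so $S'|_X=P^{-1}B^*P$ has spectral radius less than $1$. For $\lambda\in K$, therefore, $\lambda S'-I$ is invertible on $X$ and on $H/X$, and hence on $H$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.2]{BM2}}]\label{gen}
If $\Omega$ is open and $\overline\Omega\subset\reg(T)$, then $T$ has a generalized resolvent on $\Omega$.
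\end{thm}

\begin{proof}
By Lemma~\ref{tri}(a) and Proposition~\ref{left}, $T_2$ has a left resolvent $G_2$ on $\Omega$, and $T_1^*$ has a left resolvent $L$ on $\{\bar\lambda:\lambda\in\Omega\}$. Apply Lemma~\ref{tri}(b) with $G_1(\lambda)=L(\bar\lambda)^*$.
\end{proof}

\section{Left resolvents as corners of resolvents}

The proof in \cite{BM2} of the next theorem builds a family of extensions $\tilde T(\lambda)$ from bases of the kernels of $L(\lambda)$, inverts each $\lambda-\tilde T(\lambda)$, and then shows that the family is constant. An explicit extension is also given in \cite[Proposition 2.1 and Appendix A]{Go1}. We keep the idea from \cite{BM2} of adjoining a shift, but we dilate only one value of $L$ and let \eqref{phi} supply the others.

\begin{thm}[{\cite[Theorem 3.2]{BM2}}]\label{dil}
Let $\Omega\subset\rho_\ell(T)\cap\sigma(T)$ be open and connected. A function $L:\Omega\to L(H)$ is a left resolvent of $T$ if and only if $T$ has an extension $\tilde T$ to a Hilbert space $H\oplus H'$ such that $\Omega\subset\rho(\tilde T)$ and
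\[
(\lambda-\tilde T)^{-1}=\begin{pmatrix}L(\lambda)&0\\ *&*\end{pmatrix}\qquad(\lambda\in\Omega).
\]
\end{thm}

\begin{proof}
Given $\tilde T$, restricting $(\lambda-\tilde T)^{-1}(\lambda-\tilde T)=I$ to $H$ gives $L(\lambda)(\lambda-T)=I$. The upper left entry is multiplicative on lower triangular matrices, so $L$ inherits \eqref{res}, as well as analyticity, from the resolvent of $\tilde T$.

Conversely, let $L$ be a left resolvent. Translate so that $0\in\Omega$, and put $S=-L(0)$. Then $ST=I$. By \eqref{res}, $S$ commutes with $L(\lambda)$ and $(\lambda S-I)L(\lambda)=S$. Hence $\lambda S-I$ has the inverse $\lambda L(\lambda)-I$, and $L=\Phi_S$ on $\Omega$.

As $\Omega$ is bounded, we can choose $\varepsilon>0$ with $\varepsilon\Omega\subset\D$. Let $H'=\ell^2(\ker S)$ and define $\tilde S\in L(H\oplus H')$ by
\[
\tilde S(h;\,y_0,y_1,\dots)=(Sh;\ h-TSh,\ \varepsilon y_0,\ \varepsilon y_1,\dots).
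\]
It is invertible, because $h\mapsto(Sh,h-TSh)$ is a bijection of $H$ onto $H\oplus\ker S$. It sends $(Th;0)$ to $(h;0)$, so $\tilde T=\tilde S^{-1}$ extends $T$. Finally, $\tilde S$ is lower triangular, and its diagonal entries are $S$ and $\varepsilon$ times a shift. So for $\lambda\in\Omega$ the operator $\lambda\tilde S-I$ has a lower triangular inverse, and $(\lambda-\tilde T)^{-1}=\Phi_{\tilde S}(\lambda)$ is lower triangular with upper left entry $\Phi_S(\lambda)=L(\lambda)$.
\end{proof}

\begin{rem}
As in \cite[Theorem 3.3]{BM2}, the zero entry can be replaced by the condition $R_{12}(\lambda)R_{21}(\lambda)=0$ on the entries of $R(\lambda)=(\lambda-\tilde T)^{-1}$. Indeed, $R'=-R^2$ then gives $L'=-L^2$. For fixed $\mu$, the function $F(\lambda)=L(\lambda)-L(\mu)+(\lambda-\mu)L(\lambda)L(\mu)$ satisfies $F'=-LF$ and $F(\mu)=0$, so it vanishes on $\Omega$.
\end{rem}

\end{document}
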